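\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{One natural extension for all Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B45, 37E05; Secondary 54F15}
\keywords{natural extension, inverse limit, Peano continuum, interval, pseudo-arc}

\begin{abstract}
We construct a topologically exact map $f:[0,1]\to[0,1]$, whose inverse limit is the pseudo-arc, such that every nondegenerate Peano continuum admits a topologically exact map whose natural extension is conjugate to that of $f$. Such maps $f$ are dense among the transitive interval maps, and every exact interval map is a factor of one of them. This extends a theorem of Boro\'nski, Minc and \v Stimac on dendrites. They factor one interval map through all dendrites, and we show that no surjective interval map factors through all Peano continua. We also show that $f$ cannot be an arbitrary exact map: the tent map fails already on a dendrite.
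\end{abstract}

\maketitle

\section{Introduction}

The natural extension of a continuous surjection $f$ of a compact metric space $X$ is the shift $\sigma_f$ on the space $\varprojlim(X,f)$ of backward orbits. It retains the entropy, the invariant measures and the periodic orbits of $f$. This paper is concerned with what it retains of the space $X$.

Boro\'nski, Minc and \v Stimac \cite{BMS} showed that among dendrites it may retain nothing. They found one mixing interval map $f$, with the pseudo-arc as its inverse limit, such that every nondegenerate dendrite $D$ has a mixing map $F$ with $\sigma_F$ conjugate to $\sigma_f$. Their proof, which in fact yields exact maps, writes $f=h\circ g$ with a surjection $g:[0,1]\to D$ and sets $F=g\circ h$. The spaces onto which $[0,1]$ can be mapped are the Peano continua, so these form the natural range for the problem. Karasov\'a and Vejnar \cite{KV}, extending work of Agronsky and Ceder \cite{AC}, have since constructed an exact map with dense periodic points on every Peano continuum. Mixing maps that are not exact were constructed in \cite{KKO1}. These results do not compare natural extensions on different spaces, and to our knowledge the theorem of \cite{BMS} has not been extended beyond dendrites. We prove it for all Peano continua, of finite or infinite dimension, and for a dense set of maps $f$.

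\begin{theorem}\label{t:main}
Let $f_0:[0,1]\to[0,1]$ be topologically exact and let $\epsilon>0$. There is a topologically exact map $f:[0,1]\to[0,1]$ such that
\begin{enumerate}
\item $f$ is $\epsilon$-close to $f_0$ and has $f_0$ as a factor,
\item $\varprojlim([0,1],f)$ is the pseudo-arc, and
\item every nondegenerate Peano continuum $X$ admits a topologically exact map $F:X\to X$ such that $\sigma_F$ and $\sigma_f$ are conjugate.
\end{enumerate}
\end{theorem}

Exact maps are dense among the chain transitive interval maps \cite[Theorems 10 and 13]{KV}, and hence so are the maps satisfying (2) and (3). Finitely many continua can be treated together, as was done for dendrites in \cite{BMS}.

\begin{theorem}\label{t:finite}
The map $f$ in Theorem \ref{t:main} can be chosen with the following additional property. For any nondegenerate Peano continua $X_1,\dots,X_r$ there are an exact interval map $u$, with $\sigma_u$ conjugate to $\sigma_f$, and surjections $g_i:[0,1]\to X_i$ and $h_i:X_i\to[0,1]$ such that $h_i\circ g_i=u$ for all $i$. The maps $F_i=g_i\circ h_i$ are exact, each is a factor of every other, and their natural extensions are conjugate to $\sigma_f$.
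\end{theorem}

Here $u$ depends on the continua, while $f$ does not. The first part of the next theorem shows that this is unavoidable, so that the method of \cite{BMS} cannot give Theorem \ref{t:main}. The second part shows that in general one cannot take $f=f_0$.

\begin{theorem}\label{t:obstr}\leavevmode
\begin{enumerate}
\item For every surjection $f:[0,1]\to[0,1]$ there is a nondegenerate Peano continuum $X$ such that no iterate of $f$ has the form $h\circ g$, where $g$ maps $[0,1]$ onto $X$ and $h:X\to[0,1]$.
\item There is a nondegenerate dendrite $D$ such that no surjection $F:D\to D$ has natural extension conjugate to that of the full tent map.
\end{enumerate}
\end{theorem}

We do not characterize the maps with property (3) of Theorem \ref{t:main}. In particular, we do not know whether a generic transitive map has it, or whether the map of \cite{BMS} does.

Our task is thus to build one homeomorphism that is the natural extension of very many different interval maps. In Section \ref{s:folds} we define a pull-back of folds that respects composition. In Section \ref{s:transport} it is used to insert prescribed folds into an exact map, and to carry this insertion across a shift equivalence. Section \ref{s:models} produces a countably branching tree of insertions, all of whose branches lead to the same homeomorphism of the pseudo-arc. In Section \ref{s:factor} we choose a branch suited to given Peano continua. Theorem \ref{t:obstr} is proved in Section \ref{s:obstr}.

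Our folds are essentially the simple folds used by Hoehn and Oversteegen \cite{HO}, and their pull-back is a form of mountain climbing \cite{Whittaker}. Limits of iterated pull-backs are familiar in expanding dynamics; see e.g.\ \cite{IshiiSmillie}. The bookkeeping resembles the construction of a projective Fra\"iss\'e limit \cite{IS}. We use Bing's partitions as \cite{KV} does, and the final exchange of $h\circ g$ for $g\circ h$ is taken from \cite{BMS}.

\section{Preliminaries}\label{s:prelim}

Spaces are compact and metrizable, maps are continuous, and composition is often written as juxtaposition. For $f:X\to X$ we put
\[
\varprojlim(X,f)=\{(x_0,x_1,\dots): f(x_{i+1})=x_i \text{ for all } i\ge0\}
\]
and $\sigma_f(x_0,x_1,\dots)=(f(x_0),x_0,x_1,\dots)$. The map $f$ is (\emph{topologically}) \emph{exact} if each nonempty open set is mapped onto $X$ by some iterate. If $X$ is an arc, this implies that for each $\eta>0$ all sufficiently high iterates map every subarc of diameter at least $\eta$ onto $X$.

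Let $f':X'\to X'$ and $f:X\to X$ be surjections. If $p:X'\to X$ is onto and $pf'=fp$, then $f$ is a \emph{factor} of $f'$, and $p$ induces a coordinatewise map $\hat p$ of the inverse limits. Factors of exact maps are exact. We call such a $p$ an \emph{equivalence} from $f'$ to $f$ if $p'p=(f')^n$ for some $n\ge0$ and some map $p':X\to X'$, called an \emph{inverse of lag $n$}. This is the shift equivalence of Williams \cite{Williams}. As $p$ is onto, we have $p'f=f'p'$ and $pp'=f^n$. Hence $p'$ is an equivalence too, and $\hat p$ is a conjugacy between $\sigma_{f'}$ and $\sigma_f$. Compositions of equivalences are equivalences. If $g$ and $h$ are surjections in opposite directions, then $g$ is an equivalence from $hg$ to $gh$, with inverse $h$ of lag $1$.

A \emph{Peano continuum} is a locally connected continuum. A \emph{partition} of a nondegenerate Peano continuum is a finite cover by Peano continua which are the closures of their interiors and have pairwise disjoint interiors. Partitions of arbitrarily small mesh exist by Bing's theorem \cite[Theorems 1 and 4]{Bing49}; see \cite[Proposition 2.2]{KKO2} for this formulation. By partitioning each member, we see that every partition is refined by partitions of arbitrarily small mesh.

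The \emph{pseudo-arc} is the unique nondegenerate inverse limit of arcs in which, of any two intersecting subcontinua, one contains the other \cite{Bing51}. A map $\rho$ between arcs is \emph{$\delta$-crooked} if for all $c,d$ in its domain there are $c'$ between $c$ and $d$, and $d'$ between $c'$ and $d$, such that $\rho(c')$ is within $\delta$ of $\rho(d)$ and $\rho(d')$ is within $\delta$ of $\rho(c)$.

The set of end points of an arc $Y$ is denoted by $\partial Y$. A \emph{grid} in $Y$ is a finite set containing $\partial Y$. Its \emph{cells} are the closed subarcs between consecutive points. A map $b:Y'\to Y$ between arcs \emph{spares} a grid $G\subset Y$ if $G$ is identified, in order, with a grid in $Y'$ so that $b$ fixes each point of $G$ and maps each cell onto the cell with the same ends. We use the same names for the two grids and for corresponding cells.

\section{Preliminary results on folds}\label{s:folds}

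\begin{definition}
A \emph{zone} in an arc $Y$ is a union $\Omega$ of finitely many disjoint open intervals $(\alpha,\beta)$ with $\alpha,\beta\in Y$. Let $Y[\Omega]$ be the arc obtained by replacing each $[\alpha,\beta]$ with three consecutive copies of itself, called \emph{sheets}, the middle one reversed. The projection $Y[\Omega]\to Y$ is a \emph{fold}. We regard $Y\setminus\Omega$ as a subset of $Y[\Omega]$, so that the first sheet is \emph{attached} at $\alpha$ and the last at $\beta$. The points of $Y\setminus\Omega$ are \emph{spared} by the fold.

A \emph{tower} over $Y$ is a finite or infinite sequence of folds $Y\leftarrow Y^1\leftarrow Y^2\leftarrow\cdots$. Its \emph{top} is its last arc, or its inverse limit. A point is \emph{spared} by the tower if it is spared by each fold in turn. It is then regarded as a point of the top.
\end{definition}

End points are spared by every tower. A finite tower and the projection from its top are denoted by the same letter. This projection is piecewise one-to-one, and it spares every grid of spared points.

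Let $p:Y'\to Y$ be a surjection of arcs and let $\Omega$ be a zone in $Y$. A component $J$ of $p^{-1}(\Omega)$ is mapped into a component $(\alpha,\beta)$ of $\Omega$. It has one or two boundary points in $Y'$, and these are mapped into $\{\alpha,\beta\}$. Call $J$ \emph{crossing} if it has two boundary points with different images. By uniform continuity there are finitely many crossing components, so they form a zone $p^*\Omega$. We define the \emph{lift} $\tilde p:Y'[p^*\Omega]\to Y[\Omega]$ as the function covering $p$ that obeys these rules.
\begin{itemize}
\item On $Y'\setminus p^{-1}(\Omega)$ it is $p$, with values in $Y\setminus\Omega$.
\item Over a crossing component, the sheet attached at $x$ goes to the sheet attached at $p(x)$, and the middle sheet goes to the middle sheet.
\item Any other component, with a boundary point $x$, goes into the sheet attached at $p(x)$.
\end{itemize}
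For a tower $\cT$ over $Y$ we apply this to the first fold, then to the resulting lift and the second fold, and so on. We obtain a tower $p^*\cT$ over $Y'$ and a map from its top to the top of $\cT$, called the \emph{lift of $p$ to $\cT$}.

\begin{proposition}\label{p:lift}
Let $p:Y'\to Y$ and $r:Y''\to Y'$ be surjections of arcs, let $\cT$ be a tower over $Y$, and let $\tilde p$ be the lift of $p$ to $\cT$.
\begin{enumerate}
\item $\tilde p$ is a continuous surjection covering $p$.
\item $(pr)^*\cT=r^*p^*\cT$, and the lift of $pr$ to $\cT$ is $\tilde p\tilde r$, where $\tilde r$ is the lift of $r$ to $p^*\cT$.
\item If $\cT$ spares $p(x)$, then $p^*\cT$ spares $x$ and $\tilde p(x)=p(x)$.
\item If $p$ is one-to-one on $[x,y]$ and $\cT$ spares $p(x)$ and $p(y)$, then $\tilde p$ maps the part of the top between $x$ and $y$ homeomorphically onto the part between $p(x)$ and $p(y)$.
\end{enumerate}
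\end{proposition}

\begin{proof}
It suffices to treat one fold, and then use induction and pass to the limit.

(1) Since $p$ is onto, there is a crossing component over each component of $\Omega$. So $\tilde p$ is onto. Continuity needs checking only at a point $x\notin p^{-1}(\Omega)$. A nearby point over $p^{-1}(\Omega)$ lies in a sheet, or in an unfolded component, attached at a point $x'$ near $x$. The boundary of $\Omega$ is finite, so $p(x')=p(x)$. Hence the image lies near the attached end of a sheet attached at $p(x)$.

(2) Let $J''$ be a component of $(pr)^{-1}(\Omega)$, and let $J'$ be the component of $p^{-1}(\Omega)$ containing $r(J'')$. The map $r$ takes the boundary of $J''$ into that of $J'$. Thus $J''$ is crossing for $pr$ exactly when $J'$ is crossing for $p$ and $J''$ is crossing for $r$. Both maps in (2) cover $pr$, send whatever is attached at $x$ into the sheet attached at $pr(x)$, and send middle sheets to middle sheets. So they agree.

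Statement (3) is the first rule. In (4), the components of $p^{-1}(\Omega)$ in $[x,y]$ are all crossing, and they correspond homeomorphically to the components of $\Omega$ between $p(x)$ and $p(y)$.
\end{proof}

A \emph{walk} in a grid $G$ of an arc $J$ is a finite sequence in $G$ which starts at one end of $J$, finishes at the other, and whose consecutive terms are the two ends of a cell. The next two facts are folklore.

\begin{proposition}\label{p:walk}
For every walk $x_0,\dots,x_m$ in $G$ there is a finite tower $\rho$ over $J$ such that $\rho$ takes the points of $\rho^{-1}(G)$, in order, to $x_0,\dots,x_m$, and is one-to-one on each cell of $\rho^{-1}(G)$. The ends of all its zones lie over $G$.
\end{proposition}

\begin{proof}
For a monotone walk take the empty tower. Any other walk has at least three maximal monotone runs. Choose a shortest one among those other than the first and the last. The first run starts at an end of $J$, so it is at least as long as the second, and similarly for the last. Hence both neighbors of the chosen run are at least as long as it is, and the walk traverses some segment three times in succession. Delete two of these traversals and apply induction on $m$. Then add the fold whose zone corresponds to the remaining traversal.
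\end{proof}

\begin{corollary}\label{c:common}
Given finitely many walks in $G$ with the same start, there is a walk that can be obtained from each of them by moving back and forth along it, from its first term to its last.
\end{corollary}

\begin{proof}
It is enough to consider two walks, with towers $\rho$ and $\tau$. Let $\tilde\tau$ be the lift of $\tau$ to $\rho$. The map $\tau\circ(\tau^*\rho)=\rho\circ\tilde\tau$ turns only over $G$, so it describes a walk. Both $\tau^*\rho$ and $\tilde\tau$ preserve end points and map the cells of the preimage of $G$ homeomorphically onto such cells.
\end{proof}

The standard crooked patterns are walks: one goes from $0$ to $m\ge3$ by going, recursively, from $0$ to $m-1$, then to $1$, then to $m$; see \cite{LM}. Applying Proposition \ref{p:walk} on a fine grid, we get a $\delta$-crooked finite tower over any arc, for any $\delta>0$.

\begin{observation}\label{o:grid}
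Let $S$ be a closed subset of an arc and let $\eta>0$. Every grid contained in $S$ extends to a grid contained in $S$, each cell of which either has diameter less than $\eta$ or has no point of $S$ in its interior.
\end{observation}

Indeed, cut the arc into subarcs of diameter less than $\eta$, and add the first and the last point of $S$ in each subarc that meets $S$.

\begin{proposition}\label{p:arc}
Let $A$ be the limit of an inverse sequence of arcs $A_n$ whose bonding maps spare the end points. Suppose that for all $m$ and $\eta>0$ there are $n\ge m$ and a grid in $A_n$, spared by all later bonding maps, whose cells project to sets of diameter less than $\eta$ in $A_m$. Then $A$ is an arc. Moreover, the projection $A\to A_n$ spares every grid that is spared by all later bonding maps.
\end{proposition}

\begin{proof}
Such a grid divides $A$ into a finite chain of continua, the inverse limits of its cells. Consecutive ones meet in one point, and the others are disjoint. By assumption these continua can be made arbitrarily small, so $A$ is a Peano continuum. An arc in $A$ joining the two threads of end points contains the junction points of all these chains. It is therefore dense, and equals $A$.
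\end{proof}

\section{Folding an exact map and the Transport Lemma}\label{s:transport}

Let $f$ be an exact map of an arc $Y$, and let $\rho$ be a finite tower over $Y$. There is a unique tower $\cT=\cT(f,\rho)$, made of successive blocks of the same length as $\rho$, such that
\begin{equation}\label{e:tower}
\cT \text{ consists of } \rho \text{ followed by } (f\rho)^*\cT .
\end{equation}
Indeed, \eqref{e:tower} determines each block from the preceding ones. Let $A_n$ be the arc reached after $n$ blocks and let $Y_\rho$ be the top, with projections $\pi_n:A_n\to Y$ and $a:Y_\rho\to Y$. The lift of $f\rho$ to $\cT$ is a map
\[
f_\rho:Y_\rho\to Y_\rho,\qquad af_\rho=fa .
\]
The lift $\phi_n:A_{n+1}\to A_n$ of $f\rho$ to the first $n$ blocks satisfies $\pi_n\phi_n=f\pi_{n+1}$. It pulls the part of $\cT$ above $A_n$ back to the part above $A_{n+1}$. By induction and Proposition \ref{p:lift}(2),
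\begin{equation}\label{e:tail}
\begin{gathered}
\text{the part of $\cT$ above $A_n$ is $(f^n\pi_n)^*\cT$,}\\
\text{and the lift of $f^n\pi_n$ to $\cT$ is $f_\rho^n$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:exact}
$Y_\rho$ is an arc and $f_\rho$ is exact. If $f^n(y)$ is an end point of $Y$, then $f_\rho^n$ maps some point of $a^{-1}(y)$ to the corresponding end point of $Y_\rho$.
\end{lemma}

\begin{proof}
Let $S_n=(f^n\pi_n)^{-1}(\partial Y)$. By \eqref{e:tail} and Proposition \ref{p:lift}(3), each $x\in S_n$ is spared by the part of $\cT$ above $A_n$, and $f_\rho^n(x)$ is the end point $f^n\pi_n(x)$. This proves the last statement.

Consider the subarcs of $A_n$ with no point of $S_n$ in their interior. By exactness, the diameters of their images in $Y$ tend to $0$ uniformly as $n\to\infty$. The same holds in each fixed $A_m$, because $\pi_m$ is piecewise one-to-one. Observation \ref{o:grid}, applied to $S_n\cup\partial A_n$, and Proposition \ref{p:arc} show that $Y_\rho$ is an arc.

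Let $C$ be a nondegenerate subarc of $Y_\rho$. Its projection to some $A_m$ is nondegenerate, and hence so is $a(C)$. Choose $n$ and interior points $y_0,y_1$ of $a(C)$ which $f^n$ maps to the two ends of $Y$. The projection of $C$ to $A_n$ has points over $y_0$ and $y_1$ in its interior. They lie in $S_n$, so they are spared and belong to $C$. Thus $f_\rho^n(C)$ contains both ends of $Y_\rho$.
\end{proof}

\begin{lemma}[Transport Lemma]\label{l:transport}
Let $f'$ and $f$ be exact maps of arcs $Y'$ and $Y$, and let $p$ be an equivalence from $f'$ to $f$ with inverse $p'$ of lag $n$. Let $\rho$ be a finite tower over $Y$ and put $\rho'=p^*\rho$. Then
\begin{enumerate}
\item $\cT(f',\rho')=p^*\cT(f,\rho)$,
\item the lift $p_\rho$ of $p$ to $\cT(f,\rho)$ is an equivalence from $f'_{\rho'}$ to $f_\rho$, and
\item the lift $s$ of $p'\pi_n$ to $\cT(f',\rho')$ is an inverse of $p_\rho$ of lag $n$, and it covers $p'$.
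\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cT=\cT(f,\rho)$, and let $p_j$ be the lift of $p$ to its first $j$ blocks. We have $f\rho p_1=fp\rho'=pf'\rho'$. So $p^*\cT$ consists of $\rho'$ followed by
\[
(f\rho p_1)^*\cT=(f'\rho')^*p^*\cT ,
\]
and (1) follows from the uniqueness in \eqref{e:tower}. Lifting the identity $(f\rho)p_1=p(f'\rho')$ to $\cT$ gives $f_\rho p_\rho=p_\rho f'_{\rho'}$.

By \eqref{e:tail}, the tower $(p'\pi_n)^*p^*\cT=(f^n\pi_n)^*\cT$ is the part of $\cT$ above $A_n$. So $s$ is defined on $Y_\rho$, and it covers $p'$. The map $p_\rho$ is the lift of $p_n$ to this same part of $\cT$. Hence $sp_\rho$ is the lift to $p^*\cT$ of
\[
p'\pi_np_n=p'p\pi_n'=(f')^n\pi'_n ,
\]
where $\pi_n'$ is the projection for $\cT(f',\rho')$. By \eqref{e:tail} again, $sp_\rho=(f'_{\rho'})^n$.
\end{proof}

\section{A homeomorphism of the pseudo-arc with many interval models}\label{s:models}

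Fix an exact map $f_0$ of $I_0=[0,1]$ and a number $\eta_0\in(0,1)$. We shall choose finite towers $\rho_k$ over arcs $I_k$ one after another, putting
\[
I_{k+1}=(I_k)_{\rho_k},\qquad f_{k+1}=(f_k)_{\rho_k}.
\]
Let $a_k:I_{k+1}\to I_k$ be the projection. Let $K$ be the inverse limit of the spaces $\varprojlim(I_k,f_k)$ under the maps $\hat a_k$, and let $\Sigma:K\to K$ be the homeomorphism induced by the shifts $\sigma_{f_k}$.

\subsection{Positions and requests}
We keep track of maps equivalent to $f_k$, each written as a product $qw$. The factor $w$ will receive the folds that we ask for. All other folds will be absorbed by $q$.

\begin{definition}
A \emph{position of stage $k$} consists of arcs $Y$ and $Z$, surjections $w:Y\to Z$ and $q:Z\to Y$ such that $u=qw$ and $v=wq$ are exact, an equivalence $p$ from $u$ to $f_k$, and grids $P\subset Y$ and $Q\subset Q'\subset Z$ such that
\begin{itemize}
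\item[(P1)] $w$ maps each cell of $P$ homeomorphically onto a cell of $Q$,
\item[(P2)] $q(Q'\setminus\partial Z)\subset P$, and
\item[(P3)] the $v$-orbit of each point of $Q'$ meets $\partial Z$.
\end{itemize}
A \emph{request} assigns to each cell $C=[s,t]$ of $P$ a walk $\omega_C$ in $Q'\cap w(C)$ from $w(s)$ to $w(t)$.
\end{definition}

A position has countably many requests. A position of stage $k+1$, whose data we mark with $+$, \emph{covers} a position of stage $k$ if the following hold. We have $u^+=u_\rho$ and $v^+=v_\tau$ for some finite towers $\rho$ and $\tau$. The projections $a:Y^+\to Y$ and $b:Z^+\to Z$ spare $P$ and $Q'$, respectively. Finally,
\begin{equation}\label{e:cover}
bw^+=wa,\qquad aq^+=qb,\qquad a_kp^+=f_k^jpa\quad\text{for some } j\ge0 .
\end{equation}

\begin{lemma}\label{l:step}
Let a position of stage $k$ be given.
\begin{enumerate}
\item For every choice of $\rho_k$, it is covered by a position with the same three grids and with $w^+=w$ on $P$.
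\item For every request, there is a choice of $\rho_k$ and a covering position such that $Q^+=Q'$, $P^+\supset P$ and, for each cell $C$ of $P$, the map $w^+$ takes the points of $P^+\cap C$, in order, to the terms of $\omega_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P3), there is $m$ such that each point of $Q'$ is mapped into $\partial Z$ by one of $v^0,\dots,v^m$. The map $e=pqv^m$ is an equivalence from $v$ to $f_k$. Put $\tau=e^*\rho_k$ and $\rho=w^*\tau$. For each $i\le m$, the tower $\cT(v,\tau)=e^*\cT(f_k,\rho_k)$ is the pull-back by $v^i$ of a tower over $Z$. Every tower spares end points, so $\cT(v,\tau)$ spares $Q'$ by Proposition \ref{p:lift}(3). Consequently $\cT(u,\rho)=w^*\cT(v,\tau)$ spares $P$.

Apply Lemma \ref{l:transport} to $w$ and its inverse $q$ of lag $1$. Let $w^+=w_\tau$, and let $q^+$ be the lift of $q\tau$ to $\cT(u,\rho)$. Then $q^+w^+=u_\rho$ and $w^+q^+=v_\tau$. By Proposition \ref{p:lift}(3), $w^+=w$ on $P$ and $q^+=q$ on $Q'\setminus\partial Z$. This gives (P2) and (P3), while (P1) follows from Proposition \ref{p:lift}(4). Finally let $p^+=(ew)_{\rho_k}$. Since $ew=f_k^{m+1}p$, \eqref{e:cover} holds.

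(2) Using (P1), transfer each walk $\omega_C$ to $C$ and realize it by Proposition \ref{p:walk}. Performing these towers one after another, we get a finite tower $\rho$ over $Y$ which spares $P$. Put $P^+=(w\rho)^{-1}(Q')$. The map $w\rho$ takes each cell of $P^+$ homeomorphically onto a cell of $Q'$, and it follows the requested walks.

Let $\cT=\cT(u,\rho)$ and $\tau=q^*\rho$, so that $\cT(v,\tau)=q^*\cT$. By \eqref{e:tower}, $\cT$ consists of $\rho$ followed by $(w\rho)^*q^*\cT$. If the first $n$ blocks of $\cT$ spare $P$, then the first $n$ blocks of $q^*\cT$ spare $Q'$ by (P2), and so the first $n+1$ blocks of $\cT$ spare $P$. Thus $\cT$ spares $P$, $q^*\cT$ spares $Q'$, and the part of $\cT$ above $\rho$ spares $P^+$.

Apply Lemma \ref{l:transport} to $q$ and its inverse $w$ of lag $1$. Let $q^+=q_\rho$, and let $w^+$ be the lift of $w\rho$ to $q^*\cT$. Then $w^+=w\rho$ on $P^+$ and $q^+=q$ on $Q'\setminus\partial Z$. As before, (P1)--(P3) hold, with both grids in $Z^+$ equal to $Q'$.

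It remains to choose $\rho_k$ and $p^+$. Let $p'$ be an inverse of $p$, and set $\rho_k=(p')^*\rho$. By Lemma \ref{l:transport}, $p'_\rho$ is an equivalence from $f_{k+1}$ to $u_\rho$, and it has an inverse $p^+$ that covers $p$. So \eqref{e:cover} holds with $j=0$.
\end{proof}

By Observation \ref{o:grid}, in any position of stage $k$ we can enlarge $Q'$ within $q^{-1}(P)\cup\partial Z$ so that
\begin{itemize}
\item[(P4)] for each cell $D$ of $Q'$, the set $q(D)$ lies in a cell of $P$ or has diameter less than $1/(k+1)$.
\end{itemize}
Condition (P3) persists, since $v$ maps the added points into $Q$.

\subsection{The construction}
We choose the towers $\rho_k$ together with a list of positions, each of which is enlarged to satisfy (P4) when it is listed. The list starts with two positions of stage $0$. In both of them $Y=Z=[0,1]$, $w=p=\mathrm{id}$ and $q=f_0$.
\begin{itemize}
\item In the \emph{coarse} position, $P=Q=\{0,1\}$, and $Q'$ contains an interior point mapped by $f_0$ into $\{0,1\}$.
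\item In the \emph{fine} position, $P=Q$ is a grid of mesh less than $\eta_0$ which is a union of finite orbit segments ending in $\{0,1\}$.
\end{itemize}
Both exist because $f_0$ is exact.

Suppose that $f_k$ has been defined. If $k$ is even, choose $\delta_k>0$ so that each of the maps
\[
(f_ia_i)\cdots(f_{k-1}a_{k-1})f_k:I_k\to I_i,\qquad i\le k,
\]
takes points within $\delta_k$ of each other to points within $1/(k+1)$ of each other. Let $\rho_k$ be a $\delta_k$-crooked finite tower.

If $k$ is odd, select a listed position and one of its requests. Bring the position up to stage $k$ by repeated use of Lemma \ref{l:step}(1). This changes neither the grids nor $w|P$, so the request still makes sense. Now let Lemma \ref{l:step}(2) determine $\rho_k$ and a position of stage $k+1$. Give the new arc $Y$ a metric for which its projection to the arc $Y$ of the selected position does not increase distances. List the new position, and call it the \emph{successor} of the selected one for that request.

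At each moment the list is finite, and each entry has countably many requests. So the selections can be arranged to treat every request of every listed position exactly once. This completes the definition of $K$ and $\Sigma$.

\begin{proposition}\label{p:pseudo}
$K$ is the pseudo-arc.
\end{proposition}

\begin{proof}
Passing to the diagonal of the double inverse system, we see that $K$ is the inverse limit of the arcs $I_k$ under the surjections $f_ka_k$. Each of these factors as
\[
I_k\xleftarrow{\ f_k\ }I_k\xleftarrow{\ \rho_k\ }A\longleftarrow I_{k+1},
\]
where $A$ is the top of $\rho_k$. Suppose that $C$ and $C'$ are intersecting subcontinua of $K$, with $x\in C\setminus C'$ and $x'\in C'\setminus C$. Let $J,J',c,d$ be the projections of $C,C',x,x'$ to $A$. In some fixed $I_i$, the projection of $x$ misses that of $C'$, and the projection of $x'$ misses that of $C$. So, for large even $k$, the point $\rho_k(c)$ is farther than $\delta_k$ from $\rho_k(J')$, and $\rho_k(d)$ is farther than $\delta_k$ from $\rho_k(J)$. Take $c'$ and $d'$ as in the definition of crookedness. Then $c'\in J\cup J'$ and $c'\notin J$. Hence $d'\in[c',d]\subset J'$, although $\rho_k(d')$ is within $\delta_k$ of $\rho_k(c)$. This is a contradiction.
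\end{proof}

\subsection{Limits along branches}
A \emph{branch} is an infinite sequence of listed positions which starts with the coarse or the fine one, and in which each term is a successor of the preceding term. Index their data by $n=0,1,\dots$, so that $Q_{n+1}=Q'_n$. The projections $Y_{n+1}\to Y_n$ and $Z_{n+1}\to Z_n$ spare $P_n$ and $Q_{n+1}$, and they commute with the maps $w_n$ and $q_n$. Let $Y_\infty$ and $Z_\infty$ be the inverse limits, with the induced surjections $w_\infty$, $q_\infty$ and $u_\infty=q_\infty w_\infty$.

\begin{proposition}\label{p:branch}
The following statements hold for every branch.
\begin{enumerate}
\item $Y_\infty$ and $Z_\infty$ are arcs, in which $(P_n)$ and $(Q_n)$ are increasing sequences of grids with mesh tending to $0$. The map $w_\infty$ takes each cell $C$ of $P_n$ onto the cell $w_n(C)$ of $Q_n$.
\item $u_\infty$ is exact.
\item The natural extension of $u_\infty$ is conjugate to $\Sigma$.
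\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $m\ge1$. Then $Q_m$, and hence $P_m$, has at least two cells. For $n\ge m$, let $\mathcal C_n$ consist of the projections to $Y_m$ of the cells of $P_n$. Each of them lies in a cell of $P_m$, so none equals $Y_m$. If a cell of $P_{n+1}$ is projected to $Y_n$ and then mapped by $u_n$, the result is $q_n(D)$ for a cell $D$ of $Q_n'$. By (P4), the map $u_m$ therefore takes each member of $\mathcal C_{n+1}$ into a member of $\mathcal C_n$ or to a set of diameter less than $1/(n+1)$.

Given $\eta>0$, choose $N$ so that $u_m^N$ maps each subarc of diameter at least $\eta$ onto $Y_m$. Let $J\in\mathcal C_{n+N}$. Either $u_m^N(J)$ lies in a member of $\mathcal C_n$, or one of $u_m(J),\dots,u_m^N(J)$ has diameter less than $1/(n+1)$. For large $n$ both cases give $u_m^N(J)\ne Y_m$, so $J$ has diameter less than $\eta$. Thus the mesh of $\mathcal C_n$ tends to $0$. The projections to $Z_m$ of the cells of $Q_n$ are the sets $w_m(J)$ with $J\in\mathcal C_n$, so they become small too. Now apply Proposition \ref{p:arc}. The last assertion of (1) holds because each requested walk $\omega_C$ stays in $w(C)$.

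(2) Choose $j$ and two points of $(0,1)$ which $f_0^j$ maps to $0$ and $1$. Lift them successively by Lemma \ref{l:exact}. We get interior points $y_0,y_1$ of $Y_\infty$ which $u_\infty^j$ maps to the two ends. Let $C\subset Y_\infty$ be a nondegenerate arc. Take $n$ so large that $C$ has a nondegenerate projection to $Y_n$, and the first and last cells of $P_n$ in $Y_\infty$ miss $y_0$ and $y_1$. Since $u_n$ is exact, some $u_\infty^l(C)$ projects onto $Y_n$. It then meets both of these cells, so it contains $y_0$ and $y_1$. Hence $u_\infty^{l+j}(C)=Y_\infty$.

(3) Insert the intermediate positions given by Lemma \ref{l:step}(1). This gives one position of each stage $k$, covered by the next one. Let $J_k$ be the sum of the exponents $j$ from \eqref{e:cover} over the steps leading to stage $k$. With $u$ and $p$ taken from the position of stage $k$, the map $\chi_k=\sigma_{f_k}^{-J_k}\hat p$ conjugates $\sigma_u$ to $\sigma_{f_k}$. By \eqref{e:cover}, $\hat a_k\chi_{k+1}=\chi_k\hat a$. Since inverse limits commute with each other, the maps $\chi_k$ induce the required conjugacy.
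\end{proof}

\section{Factorization through Peano continua}\label{s:factor}

\begin{lemma}\label{l:factor}
Let $X_1,\dots,X_r$ be nondegenerate Peano continua. There is a branch such that, for each $X\in\{X_1,\dots,X_r\}$, we have $w_\infty=hg$ for some surjections $g:Y_\infty\to X$ and $h:X\to Z_\infty$.
\end{lemma}

\begin{proof}
We start from the coarse position and choose the requests inductively. As the grids $Q_0\subset Q_1\subset\cdots$ appear, we place copies of them in $[0,1]$, preserving order, with $Q_0=\{0,1\}$. Their cells may then also be viewed as real intervals. For each $X$ and each $n$ we construct
\begin{itemize}
\item[(i)] a partition $\cU_n$ of $X$, and a cell $\ell(U)$ of $Q_n$ for each $U\in\cU_n$;
\item[(ii)] a map $\varphi_n:X\to[0,1]$ with $\varphi_n(U)\subset\ell(U)$ for each $U\in\cU_n$;
\item[(iii)] a function $\gamma_n:P_n\to X$ with $\varphi_n\gamma_n=w_n|P_n$;
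\item[(iv)] a surjection $C\mapsto U_C$ from the cells of $P_n$ onto $\cU_n$, such that $\ell(U_C)=w_n(C)$ and $\gamma_n(\partial C)\subset U_C$.
\end{itemize}
For $n=0$ take $\cU_0=\{X\}$, any surjection $\varphi_0$, and preimages $\gamma_0(0)$ and $\gamma_0(1)$ of $0$ and $1$.

Suppose that the $n$th position and these data are given. The grid $Q_{n+1}=Q_n'$ is then known. Let $\delta$ be the least length of its cells. Choose a partition $\cU_{n+1}$ refining $\cU_n$, of mesh less than $1/(n+1)$, on each member of which $\varphi_n$ oscillates by less than $\delta/2$. If $V\in\cU_{n+1}$ lies in $U\in\cU_n$, let $\ell(V)\subset\ell(U)$ be a cell of $Q_{n+1}$ that meets $\varphi_n(V)$.

For $x\in X$, all cells $\ell(V)$ with $x\in V$ are at distance less than $\delta/2$ from $\varphi_n(x)$. So they meet pairwise, and they have a common point $\lambda(x)\in Q_{n+1}$. For $x\in\gamma_n(P_n)$ we can and do take $\lambda(x)=\varphi_n(x)$. Choose a finite set $M\supset\gamma_n(P_n)$ that meets each nonempty intersection of two members of $\cU_{n+1}$. Add to $M$ two new interior points of each $V\in\cU_{n+1}$. They belong to no other member, so we may let $\lambda$ take them to the two ends of $\ell(V)$.

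Each $x\in X$ has an open neighborhood that misses $M\setminus\{x\}$ and all members of $\cU_{n+1}$ not containing $x$. Average the constants $\lambda(x)$ by a partition of unity subordinate to these neighborhoods. The resulting map $\varphi_{n+1}$ satisfies (ii) and equals $\lambda$ on $M$.

For $U\in\cU_n$, form a multigraph on $M\cap U$ as follows. For each $V\in\cU_{n+1}$ contained in $U$, join two points of $M\cap V$ by an edge marked $V$ whenever $\lambda$ takes them to opposite ends of $\ell(V)$. The edges marked $V$ form a complete bipartite graph on $M\cap V$ with both sides nonempty. Since $U$ is connected, the choice of $M$ makes the whole multigraph connected.

For a cell $C=[s,t]$ of $P_n$, choose a route from $\gamma_n(s)$ to $\gamma_n(t)$ in the multigraph of $U_C$ that uses every edge at least once. Its image under $\lambda$ is a walk in $Q_{n+1}\cap w_n(C)$ from $w_n(s)$ to $w_n(t)$. By Corollary \ref{c:common}, after moving back and forth along the routes we may assume that this walk $\omega_C$ is the same for $X_1,\dots,X_r$.

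Let the next position be the successor for the request $(\omega_C)$. The points and the cells of $P_{n+1}$ in $C$ correspond, in order, to the vertices and the edges of the route. Let $\gamma_{n+1}$ send each point to its vertex, and assign to each cell the mark of its edge. Then (iii) and (iv) hold, and $U_{C'}\subset U_C$ whenever $C'\subset C$. This completes the induction.

Now regard the cells as subsets of $Y_\infty$ and $Z_\infty$. For $y\in Y_\infty$ choose nested cells $C_n\ni y$ of $P_n$. For $x\in X$ choose nested sets $U_n\in\cU_n$ containing $x$. Define
\[
\{g(y)\}=\bigcap_n U_{C_n},\qquad \{h(x)\}=\bigcap_n\ell(U_n).
\]
By (iv), intersecting cells are assigned intersecting members of $\cU_n$. By (ii), intersecting members of $\cU_n$ are assigned intersecting cells. All the meshes tend to $0$, so $g$ and $h$ are well defined and continuous, with $g(C)\subset U_C$ and $h(U)\subset\ell(U)$. The image of $g$ meets every member of every $\cU_n$, so $g$ is onto. Finally, $hg(y)$ and $w_\infty(y)$ both lie in the cell $w_n(C_n)$ for all $n$. Hence $hg=w_\infty$, and $h$ is onto as well.
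\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:finite}]
Let $f$ be the map $u_\infty$ of any branch that starts from the fine position. By Propositions \ref{p:pseudo} and \ref{p:branch}, $f$ is exact, $\sigma_f$ is conjugate to $\Sigma$, and the inverse limit of $f$ is the pseudo-arc. Identify $Y_\infty$ with $[0,1]$ by a homeomorphism that is the identity on $P_0$. The projection $b:Y_\infty\to Y_0$ then moves points by less than $\eta_0$, and $bf=f_0b$. So $f_0$ is a factor of $f$, and
\[
|f-f_0|\le|f-bf|+|f_0b-f_0|<\epsilon
\]
if $\eta_0$ was chosen small enough.

Given $X_1,\dots,X_r$, take the branch provided by Lemma \ref{l:factor} and let $u$ be its map $u_\infty$. It is exact, and $\sigma_u$ is conjugate to $\Sigma$. If $g$ and $h$ are the maps obtained for $X_i$, put $g_i=g$ and $h_i=q_\infty h$. Then $h_ig_i=u$, so $g_i$ is an equivalence from $u$ to $F_i=g_ih_i$. Consequently $F_i$ is exact, and $\sigma_{F_i}$ is conjugate to $\Sigma$, hence to $\sigma_f$. The surjection $g_jh_i$ shows that $F_j$ is a factor of $F_i$.
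\end{proof}

\section{Two obstructions}\label{s:obstr}

The first example is a variant of the diamond graphs of metric geometry.

\begin{proof}[Proof of Theorem \ref{t:obstr}(1)]
Choose integers $M_k\ge2$ so that $f,f^2,\dots,f^k$ oscillate by less than $4^{-k}$ on intervals of length at most $1/(M_k-1)$. Let $\Gamma_0$ be an edge of length $1$. To obtain $\Gamma_k$, replace each edge $xy$ of $\Gamma_{k-1}$ by a new vertex $z$, with $M_k$ parallel edges from $x$ to $z$ and $M_k$ from $z$ to $y$, all of length $2^{-k}$. The vertex sets, with their path metrics, are isometrically nested. The completion $X$ of their union is compact and has midpoints, so it is a Peano continuum. For an edge $e=xy$, let $X_e$ be the closure of the set of vertices descended from $e$. It is a continuum containing $x$ and $y$, and a path can leave it only through one of these two points. Continua corresponding to parallel edges meet only in $\{x,y\}$.

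Suppose that $f^n=hg$ with $n\ge1$ and $g$ onto $X$. Then $h$ is not constant, so its values at the ends of some edge differ. By repeated halving, there is $c>0$ such that for all large $k$ some edge $xy$ of $\Gamma_k$ satisfies $|h(x)-h(y)|\ge c2^{-k}$. For each of the $M_k$ edges $e$ joining $x$ to $y$, choose a time at which $g$ is in $X_e$ and $hg$ equals $(h(x)+h(y))/2$. Two of these times differ by at most $1/(M_k-1)$, and between them $g$ passes through $x$ or $y$. Hence $c2^{-k-1}<4^{-k}$ for all large $k$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:obstr}(2)]
Take a dendrite with a dense set of end points, such as the Wa\.zewski dendrite, and form $D$ by attaching to it an arc at one end of that arc. Identify the attached arc, without its ends, with $A=(0,1)$, and let $A'=[1/3,2/3]$.

Let $T(x)=1-|2x-1|$ and $L=\varprojlim([0,1],T)$. Suppose that $F:D\to D$ is onto and $\sigma_F$ is conjugate to $\sigma_T$. Threads with the same zeroth coordinate approach each other uniformly under $\sigma_F$. So, after composing the conjugacy with a power of the shift, we get a surjection $\pi:L\to D$ with $\pi\sigma_T=F\pi$ and
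\begin{equation}\label{e:close}
\pi(x)=\pi(y)\ \Longrightarrow\ |T^j(x_0)-T^j(y_0)|<1/4\quad\text{for all } j\ge0 .
\end{equation}

Let $\psi(t)=\operatorname{dist}(t,2\mathbb Z)$, so that $T(\psi(t))=\psi(2t)$. Each $x\in L$ can be written as $x_j=\psi(t_j)$ with $2t_{j+1}\equiv t_j \pmod 2$. It therefore lies on the path
\[
t\longmapsto\bigl(\psi(t_j+2^{-j}(t-t_0))\bigr)_{j\ge0},\qquad t\in\mathbb R,
\]
whose zeroth coordinate is $\psi(t)$. Let $\mathcal A$ be the family of compositions of these paths with $\pi$. It is uniformly equicontinuous. Choose $n$ so that $\alpha\in\mathcal A$ and $\alpha(t)\in A'$ imply $\alpha([t-2^{1-n},t+2^{1-n}])\subset A$. Put
\[
\Delta_j(s,t)=|\psi(2^js)-\psi(2^jt)|=\min\{\psi(2^j(s-t)),\ \psi(2^j(s+t))\}.
\]

\begin{claim*}
If $\alpha,\beta\in\mathcal A$ and $\alpha(s_0)=\beta(t_0)\in A'$, then $\Delta_n(s_0,t_0)=0$.
\end{claim*}

The zero set of $\Delta_j$ cuts the plane into closed \emph{squares of order $j$}, each made of four squares of order $j+1$. The \emph{core} of such a square is the part where $\Delta_j\ge1/4$. It is a concentric square with three quarters of the side length, and it meets the cores of the four subsquares. So the cores of a square and of all its descendants form a connected dense subset of it. By \eqref{e:close}, $\alpha(s)\ne\beta(t)$ on every core. Consequently, the real function $\alpha(s)-\beta(t)$ does not take both signs on any square of order $n$ containing $(s_0,t_0)$.

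Suppose that $s_0\notin2^{-n}\mathbb Z$. All points $(s,t)$ near $(s_0,s_0)$ with $s\ge t$ then lie in one square of order $n$. Applying the last paragraph to the pair $\alpha,\alpha$, we see that $\alpha$ is monotone near $s_0$. It is strictly monotone there because the cores are dense. So $\alpha(s)-\beta(t)$ takes both signs in every neighborhood of $(s_0,t_0)$. Hence this point is not interior to a square of order $n$, as claimed. The case $t_0\notin2^{-n}\mathbb Z$ is symmetric. If both numbers lie in $2^{-n}\mathbb Z$, then $\Delta_n(s_0,t_0)$ is an integer, and it is $0$ by \eqref{e:close}. This proves the claim.

The map $F$ is transitive, being a factor of $\sigma_T$. So there are $m$ and a nonempty open set $U$, in which the end points of $D$ are dense, such that $F^m(U)\subset A'$. By the claim, $T^{n+m}(x_0)$ depends only on $\pi(x)$ when $\pi(x)\in U$. Since $\pi$ is a closed map, we obtain a continuous $h:U\to[0,1]$ with
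\[
h(\alpha(t))=\psi(2^{n+m}t)\qquad\text{whenever }\alpha\in\mathcal A\text{ and }\alpha(t)\in U .
\]
If $0<h(\alpha(t))<1$, then $\alpha$ is one-to-one near $t$, so $\alpha(t)$ is not an end point of $D$. Thus $h$ takes values in $\{0,1\}$ on a dense subset of $U$, and hence on all of $U$. This contradicts the displayed formula, because some $\alpha\in\mathcal A$ stays in $U$ on a nondegenerate interval.
\end{proof}

\end{document}
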